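\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\bf E}}
\def\P{{\bf P}}
\def\Cox{\hfill{QED}}

\begin{document}

\title{Sharp bounds for adding $\epsilon$-Bernoulli percolation to
everywhere percolating subgraphs of $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be the union of an everywhere percolating subgraph of $\Z^d$ and an
$\epsilon$-Bernoulli percolation. For every $d\geq2$ we show that, in the worst
case, $1-p_c(Y)$ has order $\epsilon^{d/(d-1)}$, and the scale at which $Y$
begins to dominate supercritical percolation has order
$\epsilon^{-1}\log(1/\epsilon)$. For $d\geq3$ the same scale governs
percolation in slabs. We also find the exact worst-case exponential rate for
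the failure of local connectivity.
\end{abstract}

\section{Introduction}

We regard a set $X$ of edges of $\Z^d$, $d\geq2$, as a graph on the whole
vertex set, and call it {\bf percolating everywhere} if it has no finite
component. Let $\omega$ contain each edge independently with probability
$\epsilon$, and put $Y=Y(X,\epsilon)=X\cup\omega$. Write $p_c(Y)$ for the
critical probability of Bernoulli bond percolation on $Y$.

Benjamini, H\"aggstr\"om and Schramm (2000) conjectured that for every such $X$
and every $\epsilon>0$, (i) $Y$ is a.s.\ connected, (ii) $p_c(Y)<1$ a.s., (iii)
$Y$ a.s.\ percolates in a half-space, and (iv) after renormalization, $Y$
dominates supercritical Bernoulli percolation. They proved this for $d=2$ by
duality. Benjamini and Tassion (2017) proved it in all dimensions, and showed
that for $d\geq3$ a thick slab may replace the half-space. Let
$B_n=[-n,n]^d\cap\Z^d$, and let $E_{m,n}$ be the event that some two vertices
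of $B_m$ are {\bf not} joined by a path of $Y$ inside $B_n$. Their key estimate
is
\[
\P(E_{n,2n})\leq Ce^{-c\sqrt n},
\]
with constants that depend on $d$ and $\epsilon$. Variants of their argument
appear in Contreras, Martineau and Tassion (2021) and in Severo (2023).

These results do not determine how much thinning $Y$ can withstand, or the
scale at which it starts to look supercritical. In this note we give the
optimal quantitative form of each of the four properties. Put
\[
\ell=\ell(\epsilon)=\epsilon^{-1}\log(1/\epsilon).
\]
Unless stated otherwise, $c$ and $C$ denote positive constants that depend only
on $d$ and may change from one occurrence to the next.

\begin{thm}\label{main}
Let $d\geq2$, let $X$ be an everywhere percolating subgraph of $\Z^d$, and let
$0<\epsilon\leq1/2$. Then:
\begin{description}
\item{\rm (i)} $\P(E_{m,n})\leq Cn^C(1-\epsilon)^{2(d-1)(n-m)}$ for all
$1\leq m<n$.
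\item{\rm (ii)} $p_c(Y)\leq1-c\,\epsilon^{d/(d-1)}$ a.s.
\item{\rm (iii)} If $d\geq3$ and $L\geq C\ell$, then $Y$ a.s.\ percolates in
$\Z^2\times[0,L]^{d-2}$.
\item{\rm (iv)} If $n\geq C\ell$, then the renormalized graph $\tilde Y_n$
stochastically dominates Bernoulli percolation with parameter
$1-e^{-c\epsilon n}$.
\end{description}
\end{thm}

The renormalization in (iv) is that of Benjamini, H\"aggstr\"om and Schramm.
With $\Lambda(x,n)=x+[-\frac n2,\frac n2]^d$, an edge $\langle x,y\rangle$ of
$\Z^d$ belongs to $\tilde Y_n$ when $Y$ joins $nx$ to $ny$ within
$\Lambda(nx,n)\cup\Lambda(ny,n)$.

Apart from the constants, and the power of $n$ in (i), none of these bounds can
be improved.

\begin{thm}\label{sharp}
Let $d\geq2$ and let $\epsilon>0$ be small enough in terms of $d$. Each of the
following holds for a suitable everywhere percolating $X$, which may depend on
$\epsilon$, $m$ and $n$.
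\begin{description}
\item{\rm (i)} Given $1\leq m<n$, we have
$\P(E_{m,n})\geq c(1-\epsilon)^{2(d-1)(n-m)}$.
\item{\rm (ii)} $p_c(Y)\geq1-C\epsilon^{d/(d-1)}$ a.s.
\item{\rm (iii)} If $d\geq3$, then a.s.\ $Y$ does not percolate in
$\Z^{d-1}\times[0,c\ell]$.
\item{\rm (iv)} Given $n\leq c\ell$, the graph $\tilde Y_n$ dominates no
supercritical Bernoulli percolation.
\end{description}
\end{thm}

From the example of parallel lines one might guess that $1-p_c(Y)$ is always at
least of order $\epsilon$, and that for $d\geq3$ the relevant scale is
$1/\epsilon$. Theorem \ref{sharp} refutes both guesses.

We do not obtain the bound on $p_c(Y)$ by renormalization. It comes from the
next theorem, which needs neither the lattice nor infinite components. Here
$\partial S$ is the set of edges with exactly one endpoint in $S$.

\begin{thm}\label{general}
Let $G=(V,E)$ be an infinite connected graph with degrees at most $\Delta$.
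Suppose that, for some $a>0$ and $\alpha\in(0,1]$,
\begin{equation}\label{iso}
|\partial S|\geq a|S|^\alpha\qquad\mbox{for all finite }S\subset V.
\end{equation}
There are $c,C>0$, depending only on $\Delta$, $a$ and $\alpha$, with the
following property. If $0<\epsilon\leq1$ and every component of $(V,X)$, where
$X\subset E$, has at least $C\epsilon^{-1/\alpha}$ vertices, then
$p_c(Y(X,\epsilon))\leq1-c\,\epsilon^{1/\alpha}$ a.s.
\end{thm}

The closest work to Theorem \ref{general} is that of Hartarsky, Severo and
Teixeira (2026), who deduce percolation from a weighted isoperimetric
inequality. See also the references there on the question of Benjamini and
Schramm (1996) whether (\ref{iso}) implies $p_c(G)<1$. We claim no novelty for
that principle, or for controlling cuts by random contraction, an idea due to
Karger (see Karger and Stein (1996)). Our contribution is the sharp rate of
thinning, which comes from randomly splitting pieces of $X$ in two before the
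contraction begins.

\begin{rem}
{\rm A locally finite connected transitive graph with $p_c<1$ has at least
quadratic growth, and therefore satisfies (\ref{iso}) with $\alpha=1/2$; see
Lyons and Peres (2016). On every such graph, amenable or not, we thus get
$p_c(Y)\leq1-c(G)\epsilon^2$ for all everywhere percolating $X$.}
\end{rem}

\begin{rem}\label{size}
{\rm On $\Z^d$, Theorem \ref{general} asks only for components with
$C\epsilon^{-d/(d-1)}$ vertices. This is optimal too: we will see in Section 3
that with components of size $c\epsilon^{-d/(d-1)}$, the graph $Y$ need not
percolate at all.}
\end{rem}

\section{Proofs}

As in Benjamini and Tassion (2017), we prove (i) by counting components while
the added edges are revealed from the outside in. We do this one sphere at a
time. Let $\Sigma_r=B_r\setminus B_{r-1}$, which induces a connected subgraph of
$\Z^d$. A {\bf face vertex} of $\Sigma_r$ is one with exactly one coordinate
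equal to $\pm r$. Put $\lambda=2(d-1)$.

\begin{lemma}\label{sphere}
Let $r\geq3d^2$. If $\Sigma_r$ is colored red and blue, with face vertices of
both colors, then at least $\lambda$ edges of $\Sigma_r$ join a red vertex to a
blue one.
\end{lemma}

\noindent
{\bf Proof:} Suppose there are fewer such edges. A {\em belt} is the
intersection of $\Sigma_r$ with a translate of a two-dimensional coordinate
plane that meets $B_{r-1}$. Belts are edge-disjoint cycles, and each face vertex
lies on $d-1$ of them. A cycle that carries both colors has at least two
red--blue edges, so every face vertex lies on a monochromatic belt. Hence there
are a red belt and a blue belt. This is impossible for $d=2$, where there is
only one belt.

Let $d\geq3$. A {\em row} is a set of $2r+1$ vertices of $\Sigma_r$ on a line
parallel to an axis. Every belt contains a row. Suppose that two rows lie in a
common axis-parallel $(2r+1)\times(2r+1)$ square contained in $\Sigma_r$. Then
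their vertices can be matched by edge-disjoint paths in that square. Use
straight paths if the rows are parallel, and otherwise the paths
$(t,b)\to(t,t)\to(b',t)$, $|t|\leq r$. So the numbers of red vertices in the two
rows differ by less than $\lambda$.

Two rows in the same facet of the cube are linked by at most $d$ steps of this
kind, and two facets that are not opposite share a row. Any two rows are thus
linked by at most $3d$ steps. Comparing a red row with a blue one gives
$2r+1\leq3d\lambda$, a contradiction.
\Cox

\medskip\noindent
{\bf Proof of Theorem \ref{main} (i):} Since $1-\epsilon\geq1/2$, we may assume
$m\geq3d^2$ at the cost of changing $C$. For $m\leq r\leq n$, let $Y_r$ be the
graph on $B_n$ formed by the edges of $X$ in $B_n$ and the edges of $\omega$
that lie within one of $\Sigma_{r+1},\dots,\Sigma_n$. Let $Z_r+1$ be the number
of components of $Y_r$ that meet $B_r$. All of them meet $\Sigma_r$, because $X$
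percolates everywhere. We have $Z_m\leq\dots\leq Z_n\leq|\Sigma_n|$, and
$E_{m,n}$ implies $Z_m\geq1$.

Condition on $\omega$ in $\Sigma_{r+1},\dots,\Sigma_n$, where $r>m$. Since
$\Sigma_r$ is connected, it contains $Z_r$ edges that link these $Z_r+1$
components into a tree. Each of those edges that belongs to $\omega$ lowers the
count by one. Thus, conditionally,
\begin{equation}\label{binom}
Z_{r-1}\mbox{ is stochastically dominated by }{\rm Bin}(Z_r,1-\epsilon).
\end{equation}
Under the same conditioning, we claim that
\begin{equation}\label{hold}
Z_{r-1}=Z_r\geq1\mbox{ has probability at most }(1-\epsilon)^\lambda.
\end{equation}
If one of the $Z_r+1$ components misses $B_{r-1}$, then surely $Z_{r-1}<Z_r$.
Otherwise each contains a face vertex of $\Sigma_r$, namely the first vertex
outside $B_{r-1}$ on an $X$-path from $B_{r-1}$ to infinity. Color one component
red and the others blue. If $Z_r\geq1$, Lemma \ref{sphere} gives $\lambda$
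edges, any one of which lowers the count if it is in $\omega$. This proves
(\ref{hold}).

By (\ref{binom}),
$\E\binom{Z_{r-1}}{\lambda}\leq(1-\epsilon)^\lambda\,\E\binom{Z_r}{\lambda}$,
and so
\[
\P(Z_r\geq\lambda)\leq|\Sigma_n|^\lambda(1-\epsilon)^{\lambda(n-r)}.
\]
Let $\rho$ be the least $r\in[m,n]$ such that $Z_r\geq\lambda$ or $r=n$. If
$Z_m\geq1$, then $Z_{r-1}=Z_r\geq1$ for all but at most $\lambda$ values of
$r\in(m,\rho]$. Summing over the value $s$ of $\rho$ and over the set of
exceptions, and using (\ref{hold}), we get
\[
\P(Z_m\geq1)\leq\sum_{s=m}^n|\Sigma_n|^\lambda(1-\epsilon)^{\lambda(n-s)}
(n+1)^\lambda(1-\epsilon)^{\lambda(s-m-\lambda)}.
\]
This is at most $Cn^C(1-\epsilon)^{\lambda(n-m)}$.
\Cox

\medskip\noindent
{\bf Proof of Theorem \ref{main} (iv):} We follow the planar argument of
Benjamini, H\"aggstr\"om and Schramm. If $x$ and $y$ are neighbors and $z$ is a
vertex on the segment from $nx$ to $ny$, then $z+B_{\lfloor n/2\rfloor}$ lies in
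$\Lambda(nx,n)\cup\Lambda(ny,n)$. Applying (i) with $m=1$ around each such $z$
gives
\[
\P(\langle x,y\rangle\notin\tilde Y_n)\leq Cn^Ce^{-\epsilon n}.
\]
Since $\log n=\log(\epsilon n)+\log(1/\epsilon)$, this is at most
$e^{-\epsilon n/2}$ once $n/\ell$ exceeds a large constant.

We now use Theorem 1.3 of Liggett, Schonmann and Stacey (1997), in the following
form. Suppose that $\{0,1\}$-valued variables are indexed by the vertices of a
graph with degrees less than $M$, and that each is independent of the family of
its non-neighbors. If each vanishes with probability at most $\beta$, and
$\beta$ is small in terms of $M$, then they dominate i.i.d.\ variables with mean
$1-3\beta^{1/M}$. This applies to the edges of $\tilde Y_n$, with $M=M(d)$ and
$\beta=e^{-\epsilon n/2}$.
\Cox

\medskip
We turn to Theorem \ref{general}, and begin by cutting $X$ into pieces of
comparable size.

\begin{lemma}\label{pieces}
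Suppose that $G$ has degrees at most $\Delta$ and that every component of
$(V,X)$ has at least $m$ vertices. Then $V$ can be partitioned into
$X$-connected sets with sizes in $[m,\Delta m]$.
\end{lemma}

\noindent
{\bf Proof:} Take a maximal family of disjoint $X$-connected sets of size $m$.
Each component of $X$ on the remaining vertices has size less than $m$, so it is
$X$-adjacent to a member of the family. Attach it to one such member. This
partitions $V$ into finite $X$-connected sets of size at least $m$. Choose a
spanning tree in each.

A tree with more than $\Delta m$ vertices has an edge with at least $m$ vertices
on each side. Otherwise we could orient every edge away from a side with fewer
than $m$ vertices, and a sink would show that the tree has at most
$1+\Delta(m-1)$ vertices. Remove such edges until all trees have size at most
$\Delta m$.
\Cox

\medskip\noindent
{\bf Proof of Theorem \ref{general}:} Choose $K=K(\alpha)\geq3$ so large that
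\begin{equation}\label{K}
8\sum_{r\geq0}\bigl(K2^{\alpha r}/3\bigr)^{-1/2}\leq\frac12,
\end{equation}
and put
\[
m=\Bigl\lceil\Bigl(\frac{2K}{a\epsilon}\Bigr)^{1/\alpha}\Bigr\rceil,\qquad
\mu=\frac1{\Delta m},\qquad\delta=\mu e^{-K-1}.
\]
Then $m\leq C\epsilon^{-1/\alpha}$ and $c\epsilon^{1/\alpha}\leq\delta\leq1/2$.
Call the sets given by Lemma \ref{pieces} {\bf pieces}, and let $F\subset X$
consist of one spanning tree for each piece.

Let $\eta$ be the independent percolation in which edges of $F$ are open with
probability $1-\delta$, and all other edges with probability $\epsilon/2$. It is
dominated by $(1-\delta)$-Bernoulli percolation on $Y$, averaged over $Y$. By
Kolmogorov's zero-one law and Fubini's theorem, it suffices to show that $\eta$
percolates with positive probability.

Give weight $w(e)=K$ to the edges of $F$ and $w(e)=\epsilon/2$ to the others,
and extend $w$ additively to sets of edges. By (\ref{iso}), every finite
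$D\subset V$ satisfies
\begin{equation}\label{wiso}
w(\partial D)\geq K(|D|/m)^\alpha.
\end{equation}

\smallskip\noindent
{\em Optimal cuts.} Fix a piece $P$ and a finite union of pieces $U\supset P$. A
{\bf cut} is any vertex set $S$ with $P\subset S\subset U$. It is closed if all
edges of $\partial S$ are closed in $\eta$, and {\bf optimal} if it is closed
and minimizes $w(\partial S)$ among closed cuts. If $\eta$ does not join $P$ to
$V\setminus U$, then an optimal cut exists.

Given a cut $S$, call a nonempty $D\subset U\setminus P$ {\bf one-sided} if
$D\subset S$ or $D\cap S=\emptyset$. Let $A_S$ be the event that for every
one-sided $D$ with $w(\partial D\cap\partial S)>w(\partial D)/2$, the set
$\partial D\setminus\partial S$ contains an open edge. If $S$ is optimal, then
$A_S$ occurs. Indeed, the cut $S\triangle D$ has boundary
$\partial S\triangle\partial D$, so a set $D$ violating the condition would give
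a closed cut of smaller weight. The event $A_S$ depends only on edges outside
$\partial S$. Hence, with $f=|\partial S\cap F|$,
\begin{equation}\label{upper}
\P(S\mbox{ is optimal})\leq\delta^f(1-\epsilon/2)^{|\partial S|-f}\,\P(A_S)
\leq(\mu/e)^fe^{-w(\partial S)}\,\P(A_S).
\end{equation}

We will construct a single random cut $\hat S$ such that, for every cut $S$,
\begin{equation}\label{lower}
\P(\hat S=S)\geq(\mu/e)^fe^{-w(\partial S)/2}\,\P(A_S).
\end{equation}
This will finish the proof. Every cut has $w(\partial S)\geq K$ by (\ref{wiso}),
so (\ref{upper}) and (\ref{lower}) give
\[
\sum_S\P(S\mbox{ is optimal})\leq e^{-K/2}\sum_S\P(\hat S=S)=e^{-K/2}.
\]
Letting $U$ increase to $V$, we conclude that $P$ meets an infinite cluster of
$\eta$ with probability at least $1-e^{-K/2}$.

\smallskip\noindent
{\em Construction of $\hat S$.} Mark each edge of $F$ in $U\setminus P$ with
probability $\mu$, independently of the other edges and of $\eta$. Two-color
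each piece in $U\setminus P$ so that, along its spanning tree, the color changes
exactly at the marked edges. Call the one or two color classes of a piece its
{\bf atoms}.

An atom may be tiny, and need not be connected. Nevertheless, whatever the marks
are,
\begin{equation}\label{atoms}
w(\partial D)\geq Kj^\alpha/3\qquad\mbox{for every union $D$ of $j$ atoms.}
\end{equation}
To see this, suppose that $D$ contains $j_1$ whole pieces, and exactly one of
the two atoms of $j_2$ further pieces. Then $w(\partial D)\geq Kj_1^\alpha$ by
(\ref{wiso}). Each of the $j_2$ further pieces contributes an edge of $F$ to
$\partial D$, so also $w(\partial D)\geq Kj_2$. As $j\leq2j_1+j_2$,
(\ref{atoms}) follows.

Next put $\hat w(e)=w(e)+{\bf 1}\{e\mbox{ is open in }\eta\}$. Start from the
partition of $V$ whose cells are $P$, $V\setminus U$ and the atoms. A cell is
{\bf active} if it is contained in $U\setminus P$. As long as active cells
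exist, select an active cell $D$ with the fewest atoms, breaking ties by a fixed
rule. Draw $e\in\partial D$ with probability $\hat w(e)/\hat w(\partial D)$, and
merge $D$ with the cell at the other end of $e$. In the end two cells remain.
Let $\hat S$ be the one containing $P$.

\smallskip\noindent
{\em Proof of (\ref{lower}).} At most $f$ pieces contain an edge of
$\partial S\cap F$, and all of them lie in $U\setminus P$. Since
$(1-\mu)^{\Delta m-1}\geq1/e$, with probability at least $(\mu/e)^f$ the marked
edges in these pieces are exactly the edges of $\partial S\cap F$. In that case
every atom is one-sided. Condition on any such marks, and on any configuration
of $\eta$ outside $\partial S$ for which $A_S$ occurs. If no edge of
$\partial S$ is ever drawn, then $\hat S=S$. So it remains to show that this has
conditional probability at least $e^{-w(\partial S)/2}$.

Consider the modified procedure that draws $e$ from
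$\partial D\setminus\partial S$ instead, with probability proportional to
$\hat w(e)$. Its active cells stay one-sided, so $A_S$ guarantees that
$\partial D\setminus\partial S\neq\emptyset$. Let $D_1,D_2,\dots$ be the cells
that it selects. This sequence is independent of $\eta$ on $\partial S$.
Comparing the probabilities of each sequence of draws under the two procedures,
we see that the original one avoids $\partial S$ with conditional probability
\begin{equation}\label{product}
\E\prod_i\Bigl(1+\frac{\hat w(\partial D_i\cap\partial S)}
{\hat w(\partial D_i\setminus\partial S)}\Bigr)^{-1}.
\end{equation}
Here $\E$ averages over the modified procedure and over $\eta$ on $\partial S$.
Write
\[
b_i=w(\partial D_i),\qquad\pi_i=w(\partial D_i\cap\partial S),\qquad
g_i=\hat w(\partial D_i\setminus\partial S).
\]
For $e\in\partial S$ we have $\E\hat w(e)\leq2w(e)$. Fixing the sequence $(D_i)$
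and applying Jensen's inequality, first to the exponential and then to the
logarithm, we find that (\ref{product}) is at least
\[
\E\exp\Bigl(-\sum_i\log(1+2\pi_i/g_i)\Bigr).
\]

We claim that $\log(1+2\pi_i/g_i)\leq4\pi_i/\sqrt{b_i}$. If $\pi_i\leq b_i/2$,
then $g_i\geq b_i/2$ and the logarithm is at most $4\pi_i/b_i$. This suffices,
because $b_i\geq1$ by (\ref{atoms}). If $\pi_i>b_i/2$, then $A_S$ gives
$g_i\geq1$, and the logarithm is at most
$\sqrt{2\pi_i}\leq2\pi_i/\sqrt{b_i}$.

Finally, a selected cell either joins an inactive cell, or joins a cell with at
least as many atoms as it has itself. The successive $D_i$ that contain a given
vertex therefore have at least $1,2,4,\dots$ atoms. Applying this to both
endpoints of each edge of $\partial S$, and using (\ref{atoms}) and (\ref{K}),
we get
\[
\sum_i\frac{4\pi_i}{\sqrt{b_i}}
=4\sum_{e\in\partial S}w(e)\sum_{i:\,e\in\partial D_i}b_i^{-1/2}
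\leq\frac{w(\partial S)}2.
\]
This proves (\ref{lower}).
\Cox

\medskip\noindent
{\bf Proof of Theorem \ref{main} (ii):} The lattice $\Z^d$ satisfies
(\ref{iso}) with $\alpha=(d-1)/d$, so Theorem \ref{general} applies.
\Cox

\medskip\noindent
{\bf Proof of Theorem \ref{main} (iii):} Let $n$ be the largest even integer not
exceeding $L$. If $L/\ell$ is large enough, then by (iv), $\tilde Y_n$ dominates
Bernoulli percolation with a parameter above $p_c(\Z^2)$. It then a.s.\
percolates in $\Z^2\times\{0\}^{d-2}$, so $Y$ percolates in
$\Z^2\times[-\frac n2,\frac n2]^{d-2}$. Apply this to a translate of $X$.
\Cox

\section{Examples}

We now prove Theorem \ref{sharp}. Distances and diameters are taken in the
supremum norm. We use the usual path-counting bound for dependent percolation.
Consider a site percolation on a cubic lattice with finite range of dependence,
and regard sites at distance $1$ as adjacent. If its marginals are small enough
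in terms of the range and the dimension, then the cluster of any given site has
diameter at least $t$ with probability at most $2^{-t}$.

\medskip\noindent
{\bf Proof of Theorem \ref{sharp} (i):} Let $X$ consist of all edges except
those in the boundary of the ray $\{(j,0,\dots,0):j\geq m\}$. Exactly
$2(d-1)(n-m+1)+1$ of the missing edges lie in $B_n$. If none of these is in
$\omega$, then $E_{m,n}$ occurs.
\Cox

\medskip\noindent
{\bf Proof of Theorem \ref{sharp} (ii):} Let $\gamma=\gamma(d)>0$ be small, and
put
\[
s=\lfloor(\gamma/\epsilon)^{1/(d-1)}\rfloor,\qquad\delta=\frac1{\gamma s^d}.
\]
For small $\epsilon$ we have $\delta\leq C\epsilon^{d/(d-1)}<1$. Tile $\Z^d$ by
the translates of $\{1,\dots,s\}^d$ under $s\Z^d$, and group these cubes into
columns parallel to the first axis. In each column, let $X$ be a bi-infinite
path that exhausts the cross-sections one after another. It does so along a
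fixed Hamiltonian path of $\{1,\dots,s\}^{d-1}$, run alternately forwards and
backwards. Each cube is then spanned by a segment of this path, and exactly two
edges of $X$ leave the cube.

Perform $(1-\delta)$-Bernoulli percolation on $Y$. Call a cube {\bf blocking} if
no edge of its boundary is in $\omega$, and the two ends of its segment are not
joined by retained edges inside the cube. With probability at least
$1-e^{-1/(2\gamma)}$, some edge of the segment is deleted. The first such edge
divides the segment into two parts. All lattice edges between the two parts
touch a single cross-section, so there are at most $2ds^{d-1}$ of them. The
boundary of the cube has $2ds^{d-1}$ edges. Hence a cube fails to be blocking
with probability at most $e^{-1/(2\gamma)}+4d\gamma$.

For small $\gamma$, the non-blocking cubes therefore a.s.\ do not percolate. An
infinite self-avoiding path of retained edges cannot enter a blocking cube,
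since it could not leave again. So there is a.s.\ no such path, and
$p_c(Y)\geq1-\delta$ a.s.
\Cox

\medskip
If instead $X$ consists of the edges inside the cubes, then each cube is a
component of $Y$ with probability at least $1-2d\gamma$, and $Y$ does not
percolate. This justifies Remark \ref{size}.

The example for (iii) takes more work. Let $k=d-1\geq2$, and call the last
coordinate the height. A thick wall made of disjoint vertical segments, each
much shorter than $1/\epsilon$, is unlikely to be crossed by added edges. We
would like to stack about $\log(1/\epsilon)$ such walls on top of each other.
But $X$ has to lead every segment to infinity, and the paths that do so must not
get joined on the way. We will hide them in a bundle of paths which is spread
out at regular intervals, with new paths filling the spaces. The first lemma
shows that such a bundle keeps distant paths apart. Its proof is a standard
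multiscale recursion; compare Gou\'er\'e (2008).

\begin{lemma}\label{multi}
There is $\gamma=\gamma(k)>0$ such that the following holds for all $J\geq0$.
Let $\Gamma_J$ be the union of independent $\gamma$-Bernoulli bond percolations
on the lattices $4^{-j}\Z^k$, $0\leq j\leq J$, where an edge joins only its two
endpoints. Then a given unit cube contains a vertex of a component of $\Gamma_J$
of diameter at least $t$ with probability at most $Ce^{-ct}$.
\end{lemma}

\noindent
{\bf Proof:} For $x\in\R^k$, let $E(x)$ be the event that a path of $\Gamma_J$
starts within distance $1$ of $x$ and ends at distance at least $10$ from $x$.
Stopping the path as soon as possible shows that $E(x)$ depends only on edges
within distance $11$ of $x$. Put $u_J=\sup_x\P(E(x))$ and $u_{-1}=0$.

With probability at least $1-C\gamma$, no edge of length $1$ in that region is
open. If $E(x)$ occurs nevertheless, then the path uses only the levels
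$j\geq1$. After dilation by $4$, these levels form a copy of $\Gamma_{J-1}$, and
the ends of the path are at least $36$ apart. Round the ends down to points
$z,z'\in\Z^k$. The events $E(z)$ and $E(z')$ for this copy both occur, and they
are independent because $|z-z'|>22$. There are boundedly many possible pairs
$z,z'$, so
\[
u_J\leq C_1\gamma+C_1u_{J-1}^2
\]
for some $C_1=C_1(k)$. If $4C_1^2\gamma\leq1$, induction gives
$u_J\leq2C_1\gamma$ for all $J$.

If a component has diameter at least $t\geq22$, then $E(\lfloor y\rfloor)$
occurs for each of its vertices $y$. The points $\lfloor y\rfloor$ form a
connected set of diameter at least $t-1$. For small $\gamma$, the path-counting
bound completes the proof.
\Cox

\medskip
The second lemma lets us rearrange the paths. It is an easy case of pebble
motion on graphs, for which see Kornhauser, Miller and Spirakis (1984).

\begin{lemma}\label{route}
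Let $k\geq2$, $Q=[-R,R]^k\cap\Z^k$, $N=|Q|$ and $H=4N^2+1$. Let $A\subset Q$
with $|A|<R^k$, and let $\varphi:A\to Q$ be injective. Then there are
vertex-disjoint paths in $Q\times[0,H]$ from $(x,0)$ to $(\varphi(x),H)$,
$x\in A$, which visit the heights $0$ and $H$ only at their ends.
\end{lemma}

\noindent
{\bf Proof:} Put a token on each point of $A$. A move slides one token along a
path of vacant sites of $Q$. By using one height for each move, it suffices to
carry out $\varphi$ in at most $4N^2$ moves.

Let $Q_0$ be the set of points of $Q$ with all coordinates even, so that
$|Q_0|\geq R^k$. If a token lies outside $Q_0$, take a self-avoiding path from
it to a vacant site of $Q_0$. Move the last token on this path to its end, and
then each earlier token to the site just vacated. This takes at most $N$ moves
and increases the number of tokens in $Q_0$ by one. So $N^2$ moves bring all
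tokens into $Q_0$. The same holds starting from the target arrangement, and
moves are reversible.

It remains to pass between two arrangements within $Q_0$. Since $k\geq2$, the
set $Q\setminus Q_0$ is connected, and it contains a lattice neighbor of every
point of $Q_0$. Thus any token can reach any vacant site of $Q_0$ in one move.
There is always such a site, so two moves per token suffice: one to clear its
destination and one to put it there.
\Cox

\medskip\noindent
{\bf Proof of Theorem \ref{sharp} (iii):} With $\gamma$ from Lemma \ref{multi},
put
\[
h=\lfloor\gamma/\epsilon\rfloor,\quad J=\lfloor\kappa\log(1/\epsilon)\rfloor,
\quad b=4^J,\quad R=b^{2k+2},\quad r=\frac R{4b},
\]
and let $Q$, $N$ and $H$ be as in Lemma \ref{route}. We take
$\kappa=\kappa(d)>0$ so small that $JHN\leq\epsilon^{-1/2}$ for small
$\epsilon$. For $0\leq j\leq J$, partition $Q$ into
\[
W=\{x\in Q:|x|>R-b\},\quad T_j=\{x\in Q:|x|\leq4^jr\},\quad
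O_j=Q\setminus(W\cup T_j).
\]
These will be the cross-sections of the wall, of the bundle, and of the region
between them. Since $4^jr\leq R/4$, the set $O_j$ is connected and separates
$T_j$ from $W$. Fix $o\in O_J$, so that $o\in O_j$ for all $j$.

For $x\in W$ and $1\leq j\leq J$, choose a point
\[
z(x,j)\in\bigl(4^{-j}\Z^k\setminus4^{-(j-1)}\Z^k\bigr)\cap[-r+b,r-b]^k,
\]
in such a way that all these points are at distance at least $b$ from each
other. This is possible for small $\epsilon$. We need only
$J|W|\leq CJbR^{k-1}$ points, there is room for
$(r/2b)^k=8^{-k}b^2R^{k-1}$ of them, and $b/J\to\infty$.

\smallskip\noindent
{\em Construction of $X$.} Starting at height $0$, lay out {\bf floors}
$0,1,\dots,J$ of $h$ consecutive heights each, separated by {\bf gaps} of $H-1$
heights. Let $L$ be the top height of floor $J$, so that $L\geq Jh\geq c\ell$.
In the column $Q\times[0,L]$, let $X$ contain the following edges.
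\begin{itemize}
\item In floor $j$, all vertical edges, and all horizontal edges with both ends
above $O_j$.
\item From the top of floor $j-1$ to the bottom of floor $j$, the paths of Lemma
\ref{route} for the map
\[
o\mapsto o,\qquad x\mapsto4x\ \ (x\in T_{j-1}),\qquad
x\mapsto4^jz(x,j)\ \ (x\in W).
\]
This map is injective, and its domain has fewer than $R^k$ points.
\item In each gap, a spanning forest of that gap in which every tree contains
exactly one vertex of these paths.
\end{itemize}
Repeat this in all translates of the column by $(2R+1)\Z^k$. Finally, add all
vertical edges from height $L$ upwards and from height $-1$ downwards. Every
vertex of floor $j-1$, or of the gap above it, is joined to floor $j$. So $X$
percolates everywhere.

\smallskip\noindent
{\em Good columns.} Define a percolation $\omega_j$ on $\Z^k$ by declaring an
edge open if one of the $h$ edges above it in floor $j$ belongs to $\omega$. The
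$\omega_j$ are independent Bernoulli percolations with parameter at most
$\gamma$. Let $\Gamma$ be the union over $0\leq j\leq J$ of the restriction of
$\omega_j$ to $T_j$, scaled by $4^{-j}$. Call the column above $Q$ {\bf good} if
\begin{description}
\item{\rm (a)} no edge of $\omega$ has an endpoint in one of its gaps;
\item{\rm (b)} every component of every $\omega_j$ that meets $Q$ has diameter
less than $b-1$;
\item{\rm (c)} every component of $\Gamma$ has diameter less than $b$.
\end{description}
Goodness of the other columns is defined by translation. By Lemma \ref{multi}, a
column fails to be good with probability at most
$CJHN\epsilon+CJNe^{-cb}$, which tends to $0$ with $\epsilon$. Call a column
{\bf very good} if it and the $3^k-1$ columns around it are good. As a process
indexed by the columns, this has a range of dependence bounded independently of
$\epsilon$.

We claim that no path of $Y$ in the slab $\Z^k\times[0,L]$ leads from a very
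good column out of these $3^k$ columns. Given the claim, an infinite component
in the slab could only visit columns that are not very good. For small
$\epsilon$ those a.s.\ do not percolate, and (iii) follows.

\smallskip\noindent
{\em Proof of the claim.} A {\bf wall vertex} is a vertex that lies in a floor,
above $W$ or one of its translates. Suppose the column above $Q$ is good, and
delete its wall vertices. The components of $X$ in what remains of the column
are as follows. One of them contains the vertices above $O_j$ in floor $j$, for
all $j$. The others, which we call strands, are indexed by the points
$y\in4^{-J}T_J$. Strand $y$ passes through floor $j$ above $4^jy$ whenever
$4^jy\in\Z^k$.

By (a), an added edge between two strands corresponds to an edge of $\Gamma$. An
added edge between strand $y$ and the first component requires $|y|=r$. The only
strands that $Y$ attaches directly to wall vertices are those indexed by the
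points $z(x,j)$, each by a single vertical edge. By (c), the $\Gamma$-component
of $z(x,j)$ contains no other such point, and no $y$ with $|y|=r$. Thus that
vertical edge leads into a dead end: it is the only edge of $Y$ in the slab that
leaves the corresponding union of strands.

It follows that a self-avoiding path of $Y$ in the slab, whose two ends are wall
vertices, never uses such an edge in a good column. There it can step from a
wall vertex to a non-wall vertex only horizontally, from the innermost layer
$|x|=R-b+1$ of the wall.

Now suppose that the column above $Q$ is very good, and that a self-avoiding
path violates the claim. Keep the part from its first edge between two columns
to its first edge leaving the $3^k$ columns. By (a), both of these edges join
wall vertices. The part we kept starts above a point $x\in Q$ with $|x|=R$. So
it travels a horizontal distance of at least $b-1$ through wall vertices before
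it ends or reaches the innermost layer of any wall. During this time it stays in
one floor $j$. Its horizontal steps are in $\omega$, because $X$ has no
horizontal edges between wall vertices. Its projection is therefore a path of
$\omega_j$ that starts in $Q$ and has diameter at least $b-1$, contradicting
(b).
\Cox

\medskip\noindent
{\bf Proof of Theorem \ref{sharp} (iv):} Let $e_1=(1,0,\dots,0)$, and let
$\theta$ be the probability that $\langle0,e_1\rangle\in\tilde Y_n$. Since
$p_c(\Z^d)>0$, it suffices to choose $X$ so that $\theta\to0$ as
$\epsilon\to0$, uniformly in $n\leq c\ell$.

If $n<\epsilon^{-1/2}$, let $X$ consist of all vertical edges. A connection
requires an added edge at one of at most $n+1$ vertices of the vertical line
through the origin, so $\theta\leq2d(n+1)\epsilon$.

If $d=2$ and $\epsilon^{-1/2}\leq n\leq\ell/8$, use the same $X$. Each of $n$
pairs of adjacent lines must be linked at one of at most $n+1$ heights. For
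small $\epsilon$ we have
$(1-\epsilon)^{n+1}\geq e^{-2\epsilon n}\geq\epsilon^{1/4}$, and hence
\[
\theta\leq\bigl(1-(1-\epsilon)^{n+1}\bigr)^n\leq\exp(-\epsilon^{-1/4}).
\]

If $d\geq3$ and $\epsilon^{-1/2}\leq n\leq L$, take the graph constructed for
(iii) and shift it down by $\lfloor n/2\rfloor$. Its slab then contains all
vertices of $\Lambda(0,n)\cup\Lambda(ne_1,n)$. Since $n>3R+1$, the claim above
shows that $\theta$ is at most the probability that the column above $Q$ is not
very good. This tends to $0$.
\Cox

\end{document}
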